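\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\QCoh}{\mathsf{QCoh}}
\newcommand{\CAlg}{\mathsf{CAlg}}
\newcommand{\TCAlg}{\Theta\text{-}\mathsf{CAlg}}
\newcommand{\Mod}{\text{-}\mathsf{Mod}}
\newcommand{\Fib}{\mathsf{Fib}}
\newcommand{\Parf}{\mathsf{Perf}}
\newcommand{\IParf}{\widehat{\mathsf{Perf}}}
\newcommand{\LSym}{\mathrm{LSym}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\IPL}{\widehat{\mathsf{Perf}}{}^{\mathrm{LSym}}}
\newcommand{\QL}{\mathsf{QCoh}^{\mathrm{LSym}}}
\newcommand{\Map}{\mathbf{Map}}
\newcommand{\Spec}{\mathbf{Spec}\,}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Tot}{\mathrm{Tot}\,}
\newcommand{\aut}{\underline{aut}^{\Theta}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\TT}{\mathbb{T}}
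\newcommand{\one}{\mathbf{1}}
\newcommand{\s}{\infty}
\newcommand{\ul}{\underline}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\title{The Tannakian equivalence for $\Theta$-categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove that, over any commutative ring, the stack of fiber functors defines an anti-equivalence between Tannakian $\Theta$-categories and flat higher stacks with enough perfect complexes. The $\Theta$-categories are those originally defined by Nuiten and To\"en, with no polynomiality condition on the monad, and the fiber functors need be neither neutral nor conservative. We then show that all flat gerbes over a noetherian ring arise in this way if and only if the ring is regular.
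\end{abstract}

\tableofcontents

\section*{Introduction}

Classical Tannakian duality has two halves: a Tannakian category is recovered from its gerbe of fiber functors, and every affine gerbe is recovered from its representations (see \cite{De}). To\"en proposed in \cite{To00} to extend it to $\s$-categories, and the schematic homotopy types of \cite{To06} were designed to take the place of affine gerbes. Duality theorems based on $E_\s$-algebras were later obtained by Lurie, Wallbridge and Iwanari \cite{DAG8,Wa,Iw}. Away from characteristic zero one must also keep track of derived symmetric powers. Nuiten and To\"en do this with the notion of a \emph{$\Theta$-category}, a symmetric monoidal $\s$-category with a monad refining the $E_\s$-monad.

Their main theorem \cite[Thm.~2.9]{NT} identifies a neutralized Tannakian $\Theta$-category, as a symmetric monoidal $\s$-category, with the ind-perfect complexes on its gerbe of fiber functors. It has three limitations. The equivalence is not shown to respect $\Theta$-structures, and the authors doubt that their definition allows this \cite[Rmk.~2.13, 2.15]{NT}. The second half of the duality is obtained only under locality assumptions on both a gerbe and its double dual \cite[Cor.~2.14]{NT}. Finally, the fiber functor must be conservative on all ind-objects, which excludes stacks as simple as $B(\ZZ/p)$ in characteristic $p$.

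Nuiten, To\"en and Vezzosi \cite{NTV} have since introduced the richer notion of an \emph{algebraic} $\Theta$-category. This comes with base change to all $\LSym$-algebras, and its monad is assumed to be a sum of strict polynomial functors. For these objects they prove the first half of the duality over any ring, including the non-neutral case, so that the passage to gerbes is fully faithful \cite[Thm.~6.8]{NTV}. In another direction, Mundinger and Sahai \cite{MS} reconstruct derived geometric stacks from their $\Theta$-categories of quasi-coherent complexes. They assume a quasi-affine diagonal, which rules out higher gerbes. \\

The purpose of this paper is to prove both halves of the duality for the original $\Theta$-categories of \cite{NT}, and to find its exact range. Theorem \ref{t-main} states that, over any ring, the stack of fiber functors is an anti-equivalence between Tannakian $\Theta$-categories and flat stacks with enough perfect complexes. In particular, the equivalence of \cite[Thm.~2.9]{NT} does lift to $\Theta$-categories, and the decomposition of the monad into homogeneous pieces is a consequence of the axioms. The fiber functor may take values in complexes over any algebra, flat or not, and the stacks need not be gerbes. Conservativity is replaced by a weaker condition, which is also necessary.

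Theorem \ref{t-reg} then decides when every flat gerbe has a Tannakian dual: over a noetherian ring, this happens if and only if the ring is regular. Over a field or over $\ZZ$, the duality therefore covers all flat gerbes, neutral or not, with no finiteness or locality condition. Over a field these include all schematic homotopy types. Over every singular noetherian ring we construct a flat affine group stack which is not a Tannakian group. \\

There are two main new arguments. The first shows that ind-perfect complexes carry only one linear $\Theta$-structure compatible with that of quasi-coherent complexes (Theorem \ref{t-rigid}). It uses a splitting principle derived from the invariant theory of $GL_n$. The second is the counterexample, which deforms an infinite product of additive groups along a class in the first Koszul homology of the base ring. The construction of the atlas in \S\ref{s-fib} follows \cite{NT}, and Lemma \ref{l-dense} is a form of the right-left extension technique of \cite{BM,BCN}. The appendix contains facts on affine stacks that are essentially known from \cite{To06,DAG8,MM}. Some questions that we leave open are collected in Remark \ref{r-final}.

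\paragraph{Conventions.} We fix a ring $k$. Rings are commutative and discrete, and derived rings are called $\LSym$-algebras (see \cite{BCN,Ra}). Stacks are hypercomplete fpqc stacks on affine $k$-schemes, with the universe conventions of \cite{To06}. Complexes are graded cohomologically, $\Hom$ denotes the mapping complex, and tensor products are derived except in \S\ref{s-reg}. For a $t$-structure on $T$ we put $T^+=\bigcup_n T^{\geq -n}$. We give $\QCoh(X)$ the $t$-structure whose connective objects are those with connective pull-back to all affine schemes.

A complex $E$ over a ring $R$ is \emph{positive} if $E\otimes_R-$ preserves coconnective objects. This is ``positive Tor-dimension'' in \cite{NT}. A perfect complex on a stack is positive if its dual is connective. The functor $\LSym^n$ is $n$-excisive, and preserves perfect complexes and positive perfect complexes.

\section{$\Theta$-Structures on ind-perfect complexes}

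\subsection{$\Theta$-Categories and flat stacks}\label{s-rec}

A $\Theta$-category $T^\Theta$ \cite[Def.~1.5]{NT} amounts to a presentable symmetric monoidal $\s$-category $T$, a presentable $\s$-category $\TCAlg(T^\Theta)$, and a conservative functor
$$U\colon \TCAlg(T^\Theta)\to \CAlg(T)$$
preserving limits and colimits. We write $M\colon T\to\TCAlg(T^\Theta)$ for the free algebra functor. A $k$-linear $\Theta$-category is a $\Theta$-category under $\QL(k)$.

\begin{df}
A \emph{weak $\Theta$-functor} $T_1^\Theta\to T_2^\Theta$ consists of a colimit preserving symmetric monoidal functor $f\colon T_1\to T_2$, a functor $\Phi\colon\TCAlg(T_1^\Theta)\to\TCAlg(T_2^\Theta)$, and an equivalence $U\Phi\simeq fU$.
\end{df}

The functor $\Phi$ automatically preserves colimits. Passing to adjoints in \cite[Rmk.~1.4, Lem.~1.8]{NT}, we see that the $\Theta$-functors form those components of the space of weak $\Theta$-functors on which the natural map $M_2f\to\Phi M_1$ is an equivalence. For a $\Theta$-functor, the adjunction $(f,f_*)$ lifts to $\Theta$-algebras. A $\Theta$-functor is an equivalence as soon as $f$ is one.

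Each $B\in\TCAlg(T^\Theta)$ has a $\Theta$-category of modules, whose $\Theta$-algebras are those under $B$. For a $\Theta$-functor $g\colon T^\Theta\to T_2^\Theta$, we have by \cite[Prop.~1.12]{NT}
\begin{equation}\label{e-mod}
\Map_{T^\Theta/}\big(B\Mod(T^\Theta),T_2^\Theta\big)\simeq\Map_{\TCAlg(T_2^\Theta)}(g(B),\one).
\end{equation}
We call $T$ \emph{rigid} if it is stable and compactly generated, and its compact objects are its dualizable objects. If $T$ and $T_2$ are rigid, then $g_*$ preserves colimits and satisfies the projection formula. If $g_*$ is also conservative, then $T_2^\Theta\simeq g_*(\one)\Mod(T^\Theta)$ by \cite[Prop.~1.13]{NT}.

For a small stack $X$, put $\IParf(X)=\mathsf{Ind}(\Parf(X))$. We use the $k$-linear $\Theta$-functor
$$\iota\colon\IPL(X)\to\QL(X)$$
of \cite[\S2.1]{NT}, which is natural in $X$. The free algebra functor of $\IPL(X)$ is denoted by $S$. On a perfect complex it is given by $S(x)=\bigoplus_n\LSym^n(x)$.

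\begin{df}
A \emph{flat atlas} of a stack $X$ is an epimorphism $p\colon\Spec R\to X$, with $R$ a ring, such that $X_1=\Spec R\times_X\Spec R$ is the spectrum of a positive $\LSym$-algebra $C$ over $R$. A stack is \emph{flat} if it has a flat atlas.
\end{df}

The flatness here is that of $p$, and nothing is assumed about $k\to R$. By Proposition \ref{p-app}, a flat atlas has the following properties.
\begin{enumerate}
\item[(F1)] The functor $p^*$ is $t$-exact and conservative.
\item[(F2)] For $N\in\QCoh(R)^+$, the natural maps $p^*p_*N\to\Gamma(X_1,\mathrm{pr}_2^*N)\leftarrow C\otimes_RN$ are equivalences.
\item[(F3)] For $c\in\Parf(X)$, the functor $\Hom(c,-)$ preserves filtered colimits in $\QCoh(X)^{\geq0}$. Equivalently, $\iota_*$ preserves these colimits.
\end{enumerate}
An object $y\in\IParf(X)$ will be called \emph{complete} if $y\to\iota_*\iota y$ is an equivalence. Perfect complexes are complete. By (F3), so is any sum of positive perfect complexes on a flat stack.

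\subsection{Lifting $\Theta$-functors}

Recall that a full subcategory is \emph{dense} if the restricted Yoneda functor is fully faithful. Every colimit preserving functor is then the left Kan extension of its restriction to that subcategory.

\begin{lem}\label{l-dense}
Let $Y$ be a flat stack. The positive perfect complexes form a dense subcategory $\mathcal C$ of $\IParf(Y)$. The algebras $S(x)$ with $x\in\mathcal C$ form a dense subcategory $\mathcal F$ of $\TCAlg(\IPL(Y))$.
\end{lem}

\begin{proof}
The subcategory $\mathcal C$ is stable under finite limits, and $\Parf(Y)$ is the increasing union of the $\mathcal C[n]$. Now $\IParf(Y)$ is the $\s$-category of reduced excisive functors from $\Parf(Y)^{op}$ to spaces. It is thus the limit over $n$ of the $\s$-categories of such functors on $\mathcal C[n]^{op}$. After shifting, each transition functor becomes the operation $F\mapsto F(-[-1])$ on reduced excisive functors on $\mathcal C^{op}$, and this is inverse to $F\mapsto\Omega F$. Hence restriction to $\mathcal C^{op}$ is fully faithful.

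For the second claim, let $h$ and $h'$ be the restricted Yoneda functors of $\mathcal C$ and $\mathcal F$. They take values in the sifted cocompletions $\mathcal P_\Sigma(\mathcal C)$ and $\mathcal P_\Sigma(\mathcal F)$, and have left adjoints $L$ and $L'$. Let $V$ be the functor sending an algebra to its underlying object. Restriction along $S\colon\mathcal C\to\mathcal F$ satisfies $S^*h'\simeq hV$. Consider the natural transformation
$$LS^*\to LS^*h'L'\simeq LhVL'\simeq VL'.$$
It is an equivalence on representable objects, and both ends preserve sifted colimits, so it is an equivalence. Evaluating at $h'A$ identifies $VL'h'A\to VA$ with the equivalence $LhVA\to VA$. Since $V$ is conservative, $h'$ is fully faithful.
\end{proof}

\begin{prop}\label{p-lift}
Let $X$ and $Y$ be flat stacks, and let $\beta\colon T^\Theta\to\QL(X)$ be a $\Theta$-functor whose underlying symmetric monoidal functor is $\iota\colon\IParf(X)\to\QCoh(X)$. Let $g\colon\IPL(Y)\to\QL(X)$ be a $\Theta$-functor preserving positive perfect complexes.
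\begin{enumerate}
\item The space of lifts of $g$ to a weak $\Theta$-functor $\IPL(Y)\to T^\Theta$ is contractible.
\item If $\beta$ is the $\Theta$-functor $\iota$, then this lift is a $\Theta$-functor.
\end{enumerate}
\end{prop}

\begin{proof}
Symmetric monoidal functors preserve dualizable objects, so the one underlying $g$ has a unique lift $f\colon\IParf(Y)\to T$. We have to lift the functor $fU$ from $\CAlg(T)$ to $\TCAlg(T^\Theta)$. Any lift preserves colimits, and is therefore left Kan extended from $\mathcal F$. Conversely, the left Kan extension of a lift of $fU|_{\mathcal F}$ is a lift of $fU$, because $U$ preserves colimits. The same holds with $\QL(X)$ in place of $T^\Theta$. We may therefore restrict to $\mathcal F$.

For $x\in\mathcal C$, the object $fS(x)=\bigoplus_nf(\LSym^nx)$ is a sum of positive perfect complexes, so it is complete. Let the superscript $c$ indicate the algebras with complete underlying object. It remains to see that the square
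$$\begin{array}{ccc}
\TCAlg(T^\Theta)^c&\longrightarrow&\TCAlg(\QL(X))\\
\downarrow&&\downarrow\\
\CAlg(T)^c&\longrightarrow&\CAlg(\QCoh(X))
\end{array}$$
is cartesian. In both rows the adjunction lifts $(\iota,\iota_*)$. So both horizontal functors are fully faithful, and the essential image of each consists of the algebras whose underlying object $y$ satisfies $\iota\iota_*y\simeq y$ via the counit. This proves (1).

In case (2), for $x\in\mathcal C$ the map $S(fx)\to fS(x)$ is a map of complete objects which is inverted by $\iota$. It is therefore an equivalence. This extends to all $x$, since $\mathcal C$ generates $\IParf(Y)$ under colimits.
\end{proof}

\subsection{Uniqueness of the LSym $\Theta$-structure}

\begin{thm}\label{t-rigid}
Let $X$ be a flat stack, and let $\beta\colon T^\Theta\to\QL(X)$ be a $k$-linear $\Theta$-functor whose underlying symmetric monoidal functor is $\iota$. Then there is an equivalence
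$$\IPL(X)\simeq T^\Theta$$
of $k$-linear $\Theta$-categories over $\QL(X)$.
\end{thm}

When $\iota$ is conservative, this follows at once from Proposition \ref{p-lift}. In general, the two monads could a priori differ by objects in the kernel of $\iota$. We exclude this by the following splitting principle.

\begin{lem}\label{l-inv}
Let $U_n\subset GL_n$ be the group of upper unitriangular matrices, $\pi\colon X\times BU_n\to X$ the projection, and $\EE$ the standard bundle of rank $n$. For $y,z\in\Parf(X)$, the map
$$\LSym^n(y\otimes z)\to\pi_*\big(\LSym^n(y\otimes\EE^\vee)\otimes\LSym^n(\EE\otimes z)\big)$$
induced by the coevaluation of $\EE$ has a retraction. This holds whether $\pi_*$ is formed on quasi-coherent or on ind-perfect complexes.
\end{lem}

\begin{proof}
The ind-perfect statement follows from the quasi-coherent one by applying $\iota_*$. Write $\pi=\rho q$, with $\rho\colon X\times BGL_n\to X$. The map $q$ is a torsor under a split torus followed by a bundle of complete flags. Hence $\OO\to q_*\OO$ has a retraction, and by the projection formula so does $w\to q_*q^*w$ for every $w$. It now suffices to prove that the analogous map with $\rho_*$ in place of $\pi_*$ is an equivalence.

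Mapping complexes on $X$ and on $X\times BGL_n$ are limits over the affine schemes mapping to $X$, so we may take $X=\Spec A$. The cofiber of the map is $n$-excisive in each of $y$ and $z$. An $n$-excisive functor on $\Parf(A)$ with stable target vanishes if it vanishes on free modules. Indeed, its $n$-th cross effect is exact in each variable and hence zero, so the functor is $(n-1)$-excisive, and we conclude by induction (see \cite[\S6.1.3, \S6.1.4]{HA}). We may thus assume that $y$ and $z$ are free.

The right hand side is then a Hochschild complex, obtained by base change from a complex of flat $\ZZ$-modules. We may therefore assume that $A$ is a field, and we must compute
$$\mathrm{Ext}^*_{GL_n}\big(\Gamma^n(y^\vee\otimes\EE),\Sym^n(\EE\otimes z)\big).$$
For strict polynomial functors of degree $n$, evaluation on $A^n$ identifies Ext groups with those over $GL_n$ \cite[Cor.~3.13]{FS}. Moreover, $\Gamma^n(y^\vee\otimes-)$ is projective and corepresents evaluation at $y$ \cite[Thm.~2.10]{FS}. So the answer is $\Sym^n(y\otimes z)$ in degree $0$, and our map is the Yoneda isomorphism.
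\end{proof}

\begin{proof}[Proof of Theorem \ref{t-rigid}]
By Proposition \ref{p-lift}, the $\Theta$-functor $\iota$ lifts to a weak $\Theta$-functor $(\mathrm{id},\Phi)\colon\IPL(X)\to T^\Theta$. The uniqueness in that proposition, for $Y=\Spec k$, makes this lift compatible with the $k$-linear structures. It remains to show that $M(x)\to\Phi S(x)$ is an equivalence for all $x$. By $k$-linearity, we know this for $x=\one[-1]$.

Let $D$ be an algebra of $\IPL(X)$ and $y$ a $D$-module. Let $S_D(y)$ and $M_D(y)$ be the free algebras on $y$, under $D$ and under $\Phi D$, for the two $\Theta$-structures. Define a $D$-module by
$$N_D(y)=\mathrm{cofib}\big(M_D(y)\to\Phi S_D(y)\big),$$
and put $N=N_\one$. Push-outs of $\Theta$-algebras are tensor products, so the functors $N_D$ commute with base change in $D$. The functors $M_D$ and $\Phi S_D$, with values in algebras, preserve colimits. Hence the modules killed by $N_D$ are stable under colimits. They include $D[-1]$, and therefore all finite iterated extensions of copies of $D$.

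Fix $x\in\Parf(X)$. An endomorphism $u$ of the module $D\otimes x$ induces an endomorphism $N_D(u)$ of $D\otimes N(x)$, that is, a map
$$a(u)\colon N(x)\to D\otimes N(x).$$
This construction is compatible with base change. The universal endomorphism $u_0$ is defined over $D_0=S(x\otimes x^\vee)$. Base change along the map $D_0\to\one$ classifying $\mathrm{id}_x$ shows that $a(u_0)$ has a retraction.

Now fix $n\geq0$, and consider in $\IPL(X\times BU_n)$ the algebra
$$D'=S(x\otimes\EE^\vee)\otimes S(\EE\otimes x^\vee).$$
It comes with tautological maps $D'\otimes x\to D'\otimes\EE\to D'\otimes x$. Put $D=\pi_*D'$. By the projection formula we obtain an endomorphism
$$u\colon D\otimes x\to\pi_*(D'\otimes\EE)\to D\otimes x.$$
The bundle $\EE$ is an iterated extension of trivial line bundles, so the middle term is killed by $N_D$. Thus $a(u)=0$.

Let $j\colon D_0\to D$ classify $u$. For each $m$, it sends the summand $\LSym^m(x\otimes x^\vee)$ to the summand of $D$ of bidegree $(m,m)$. For $m=n$ this is the map of Lemma \ref{l-inv}. The projection $\mathrm{pr}_n\colon D_0\to\LSym^n(x\otimes x^\vee)$ therefore factors through $j$. As $(j\otimes1)a(u_0)=a(u)=0$, we get $(\mathrm{pr}_n\otimes1)a(u_0)=0$, and this holds for every $n$.

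A map from a compact object to a direct sum is zero if all its components are zero. So every map from a compact object to $N(x)$ is killed by $a(u_0)$, and hence is zero. We conclude that $N(x)=0$ for perfect $x$, and then for all $x$ by taking colimits.
\end{proof}

\section{Tannaka duality}

\subsection{Tannakian $\Theta$-categories and their duals}

\begin{df}\label{d-tan}
Let $T^\Theta$ be a $k$-linear $\Theta$-category with a $t$-structure on $T$. A \emph{fiber functor} over a $k$-algebra $R$ is a $k$-linear $\Theta$-functor $\omega\colon T^\Theta\to\QL(R)$ such that the following conditions hold.
\begin{enumerate}
\item[(T1)] The $\s$-category $T$ is rigid.
\item[(T2$'$)] If $y\in T^+$ and $\omega(y)$ is perfect, then $y$ is compact.
\item[(T3)] The functor $\omega$ is $t$-exact, $T^{\leq0}=\omega^{-1}(\QCoh(R)^{\leq0})$, and compact objects lie in $T^+$.
\end{enumerate}
We call $T^\Theta$ \emph{Tannakian} if it has a fiber functor, and \emph{neutralized} if one has been chosen with $R=k$. Morphisms of Tannakian $\Theta$-categories are the right $t$-exact $k$-linear $\Theta$-functors.
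\end{df}

The definition of \cite[Def.~2.7]{NT} takes $R=k$ and asks for (T1), (T3) and
\begin{enumerate}
\item[(T2)] The functor $\omega$ is conservative on $T$.
\end{enumerate}
We show in Corollary \ref{c-NT} that these conditions imply (T2$'$).

For a $k$-linear $\Theta$-category with a $t$-structure, let $\Fib(T^\Theta)$ be the stack whose $A$-points are the right $t$-exact $k$-linear $\Theta$-functors $T^\Theta\to\QL(A)$. By descent, a map $X\to\Fib(T^\Theta)$ is the same as such a $\Theta$-functor to $\QL(X)$. In particular there is a tautological $\Theta$-functor
$$\beta\colon T^\Theta\to\QL(\Fib(T^\Theta)).$$
We give $\IParf(X)$ the $t$-structure with connective part $\iota^{-1}(\QCoh(X)^{\leq0})$, which exists by \cite[Prop.~1.4.4.11]{HA}. Then $\iota$ defines a natural map
$$\alpha_X\colon X\to\Fib(\IPL(X)).$$

\begin{df}
A flat stack $X$ \emph{has enough perfect complexes} if every $y\in\QCoh(X)^+$ is the colimit of the perfect complexes mapping to it, that is, if the counit $\iota\iota_*y\to y$ is an equivalence.
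\end{df}

\subsection{The stack of fiber functors}\label{s-fib}

\begin{prop}\label{p-fib}
Suppose that $\omega\colon T^\Theta\to\QL(R)$ satisfies (T1) and (T3), and put $X=\Fib(T^\Theta)$. Then $\omega$ defines a flat atlas $p\colon\Spec R\to X$. Moreover, $\beta$ and $\beta_*$ restrict to inverse equivalences between $T^+$ and $\QCoh(X)^+$.
\end{prop}

\begin{proof}
By (T3), an object of $T^+$ killed by $\omega$ is zero. Hence $\bigcap_nT^{\geq n}=0$, and an object of $T^+$ lies in $T^{\geq n}$ as soon as its image lies in $\QCoh(R)^{\geq n}$.

Put $B=\omega_*(\one)$, and let $I$ be the fiber of $\one\to B$. For $y\in T^{\geq0}$, the object $B\otimes y\simeq\omega_*\omega y$ lies in $T^{\geq0}$, and so does $I\otimes y$. The map $\omega y\to\omega\omega_*\omega y$ has a retraction, so $\omega(I\otimes y)[1]$ is a summand of $\omega(B\otimes y)$. Therefore
\begin{equation}\label{e-I}
I\otimes T^{\geq0}\subset T^{\geq1}.
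\end{equation}

Let $\xi\in X(A)$. The functor $\omega_*$ is conservative, so $\QL(R)\simeq B\Mod(T^\Theta)$, and \eqref{e-mod} gives
$$\Spec A\times_X\Spec R\simeq\Spec\xi(B).$$
The functor $\xi_*$ is left $t$-exact. For a coconnective $A$-module $N$, the projection formula and \eqref{e-I} show that
$$\xi(I)\otimes_AN\simeq\Hom_T(\one,I\otimes\xi_*N)$$
lies in degrees $\geq1$. This means that the cofiber of $A\to\xi(B)$ is positive. By Lemma \ref{l-cover}, $\Spec\xi(B)\to\Spec A$ is an epimorphism. So $p$ is an epimorphism, and the case $\xi=\omega$ shows that it is a flat atlas with $C=\omega(B)$. By (F1), $\beta$ is $t$-exact.

We claim that $\beta\omega_*N\to p_*N$ is an equivalence for $N\in\QCoh(R)^+$. By (F1) and (F2), it suffices to consider the base change map $\omega\omega_*N\to\Gamma(X_1,\mathrm{pr}_2^*N)$. This factors as
$$\omega\omega_*N\to C\otimes_RN\to\Gamma(X_1,\mathrm{pr}_2^*N).$$
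The first map is the base change equivalence for the push-out $B\otimes B$ of algebras in $T$, read through $(B\otimes B)\Mod(T)\simeq C\Mod$. The second is an equivalence by (F2). This proves the claim. Since $\beta_*p_*\simeq\omega_*$, the unit of $(\beta,\beta_*)$ is an equivalence at $\omega_*N$, and the counit is an equivalence at $p_*N$.

Let $Z(y)$ be the fiber of the unit at $y$. The functor $Z$ is left t-exact, and for $y\in T^{\geq0}$ it kills $B\otimes y$. By \eqref{e-I}, we get $Z(y)\simeq Z(I^{\otimes n}\otimes y)\in T^{\geq n}$ for all $n$, so $Z(y)=0$. The same argument applies to the counit. Indeed, for $z\in\QCoh(X)^{\geq0}$ the fiber of $z\to p_*p^*z$ lies in $\QCoh(X)^{\geq1}$, since this map has a retraction after applying $p^*$.
\end{proof}

\subsection{The duality theorem}

\begin{thm}\label{t-main}
Let $k$ be any commutative ring.
\begin{enumerate}
\item Let $T^\Theta$ be a Tannakian $\Theta$-category over $k$. Then $\Fib(T^\Theta)$ is a flat stack with enough perfect complexes, and every fiber functor defines a flat atlas. The $\Theta$-functor $\beta$ lifts to a $t$-exact equivalence of $k$-linear $\Theta$-categories
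$$T^\Theta\simeq\IPL(\Fib(T^\Theta)).$$
\item Let $X$ be a flat stack with enough perfect complexes. Then $\IPL(X)$ is Tannakian, every flat atlas defines a fiber functor, and $\alpha_X$ is an equivalence.
\item The functors $\Fib$ and $\IPL$ are inverse anti-equivalences between the $\s$-category of Tannakian $\Theta$-categories and that of flat stacks with enough perfect complexes.
\end{enumerate}
\end{thm}

\begin{proof}
(1) Put $X=\Fib(T^\Theta)$. By (T2$'$), the equivalence $T^+\simeq\QCoh(X)^+$ of Proposition \ref{p-fib} restricts to an equivalence between the compact objects of $T$ and $\Parf(X)$. So $T\simeq\IParf(X)$ as symmetric monoidal $\s$-categories, and $\beta$ is identified with $\iota$. The $t$-structures agree by (T3) and (F1). Proposition \ref{p-fib} now says that $X$ has enough perfect complexes, and Theorem \ref{t-rigid} gives the equivalence of $\Theta$-categories.

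(2) Let $p\colon\Spec R\to X$ be a flat atlas, and put $T=\IParf(X)$ and $\omega=p^*\iota$. Condition (T1) is clear. For $y\in T^{\geq0}$, consider the fiber of
$$y\to\iota_*\tau^{\geq0}\iota y.$$
It lies in $T^{\geq0}$. As $X$ has enough perfect complexes, its image under $\iota$ is $\tau^{<0}\iota y$, so it also lies in $T^{<0}$. It is therefore zero. This shows that $\iota$ is $t$-exact and that all objects of $T^+$ are complete. Conditions (T2$'$) and (T3) follow, because $\iota_*$ is left $t$-exact and sends a perfect complex to the corresponding compact object.

By Proposition \ref{p-fib}, $\alpha_Xp$ is a flat atlas of $\Fib(\IPL(X))$. In degree one, the map of \v Cech nerves induced by $\alpha_X$ is the spectrum of the base change map
$$\omega\omega_*R\simeq p^*\iota\iota_*p_*R\to p^*p_*R\simeq C.$$
This is an equivalence, since $p_*R$ is coconnective. So $\alpha_X$ is an equivalence on \v Cech nerves, and hence an equivalence.

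(3) By (2), $\Fib$ is essentially surjective. Let $X$ and $Y$ be flat stacks with enough perfect complexes. A right $t$-exact symmetric monoidal functor preserves positive perfect complexes. By Proposition \ref{p-lift}, composition with $\iota$ therefore identifies the spaces of right $t$-exact $\Theta$-functors from $\IPL(Y)$ to $\IPL(X)$ and to $\QL(X)$. The same holds with $\Spec k$ in place of $Y$, so taking fibers gives the statement for $k$-linear $\Theta$-functors. The second space is then $\Map(X,\Fib(\IPL(Y)))$. Together with (1) and (2), this shows that $\Fib$ is fully faithful, with inverse $\IPL$.
\end{proof}

In the neutralized case, Proposition \ref{p-fib} shows that $\Fib(T^\Theta)$ is the stack $\Fib_*^{\LSym}(T^\Theta)=B\aut(\omega)$ of \cite{NT}. We call a group stack \emph{flat affine} if it is the spectrum of a positive $\LSym$-algebra.

\begin{cor}\label{c-NT}
The functor $(T^\Theta,\omega)\mapsto\aut(\omega)$ is an anti-equivalence from neutralized Tannakian $\Theta$-categories to flat affine group stacks $G$ such that $BG$ has enough perfect complexes.

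Every neutralized Tannakian $\Theta$-category in the sense of \cite{NT} is Tannakian in our sense. In particular, the equivalence of \cite[Thm.~2.9]{NT} lifts to an equivalence of $k$-linear $\Theta$-categories, and $\Fib^{\LSym}_*$ is fully faithful on these objects.
\end{cor}

\begin{proof}
The first statement is the pointed form of Theorem \ref{t-main}. For the second, assume (T1), (T2) and (T3). If $\omega(y)$ is bounded below, then (T2) forces $y\in T^+$. By Proposition \ref{p-fib}, $\beta$ then restricts to a symmetric monoidal equivalence $\omega^{-1}(\Parf(k))\simeq\Parf(\Fib(T^\Theta))$. So the objects of $\omega^{-1}(\Parf(k))$ are dualizable, which gives (T2$'$).
\end{proof}

Over a regular ring, our conditions only involve the $\s$-category $T^c$ of compact objects.

\begin{lem}\label{l-small}
Let $T^\Theta$ be a rigid $k$-linear $\Theta$-category and $R$ a regular noetherian $k$-algebra. A $k$-linear $\Theta$-functor $\omega\colon T^\Theta\to\QL(R)$ is a fiber functor, for some $t$-structure, if and only if $T^c$ has a $t$-structure for which $\omega\colon T^c\to\Parf(R)$ is $t$-exact and conservative.
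\end{lem}

\begin{proof}
For a fiber functor, (T2$'$) shows that truncations of compact objects are compact, and (T3) gives conservativity on $T^c$.

Conversely, the $t$-structure on $T^c$ is bounded. Extend it to $T$ by filtered colimits. Then $\bigcap_nT^{\geq n}=0$, the functor $\omega$ is $t$-exact, and $T^\heartsuit=\mathsf{Ind}(T^{c,\heartsuit})$. Suppose that $\omega$ kills a filtered colimit of objects $y_i\in T^{c,\heartsuit}$. For each $i$ it then kills some transition map $y_i\to y_j$, which must be zero. So $\omega$ is conservative on $T^\heartsuit$, and (T3) follows. For (T2$'$) it suffices to treat $y\in T^\heartsuit$ with $\omega(y)$ finitely generated. Such an object is a quotient of an object of $T^{c,\heartsuit}$, and the kernel has the same property. Hence $y$ is the cokernel of a map in $T^{c,\heartsuit}$.
\end{proof}

\begin{rmk}
Condition (T2) fails for $\IParf(X)$ whenever $H^{>0}(X,\OO)$ contains a non-nilpotent homogeneous class $u$, because $\one[u^{-1}]$ is then a non-zero object killed by $\omega$. This happens for $B(\ZZ/p)$ over $\mathbb F_p$ and for $K(\mathbb G_a,2)$ over $\QQ$. Both stacks are covered by Theorem \ref{t-reg} below.

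On the other hand, (T2$'$) cannot be omitted. Let $k=\QQ$, so that $E_\s$-algebras give a $k$-linear $\Theta$-structure. Consider the $\ZZ/2$-graded modules over $\QQ[u]$, with $u$ of degree $2$ and weight $0$, and let $\chi$ be the free module of weight $1$. Let $T$ be the localizing subcategory generated by $\one$ and $\chi/u$, and let $\omega=\QQ\otimes_{\QQ[u]}-$. Then $T$ is rigid. Condition (T3) holds because $\omega$ is corepresented by the connective object $((\one\oplus\chi)/u)^\vee$, and $\one=\lim_n\one/u^n$ is coconnective. The fiber of $\chi\to\chi[u^{-1}]$ is the coreflection of $\chi$ into $T$, so it is coconnective. It has image $\QQ$ under $\omega$, but it is not compact.
\end{rmk}

\section{Flat gerbes and regularity}

\begin{df}
A stack $X$ over $k$ is a \emph{flat gerbe} if $X\times\Spec R\simeq BG$ over $R$, for some faithfully flat $k$-algebra $R$ and some flat affine group stack $G$ over $R$.
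\end{df}

In this situation $\pi_0(X)\simeq*$, and the base point of $BG$ gives an epimorphism $p\colon\Spec R\to X$. This is a flat atlas. Indeed, $\Spec R\times_X\Spec R$ becomes a pull-back of $G$ over a faithfully flat extension of $R\otimes_kR$. Positive algebras satisfy fpqc descent, and $\mathbf{Spec}$ is fully faithful on them by Lemma \ref{l-aff}. So this stack is the spectrum of a positive $R\otimes_kR$-algebra, which is also positive over $R$.

\begin{thm}\label{t-reg}
For a noetherian ring $k$, the following conditions are equivalent.
\begin{enumerate}
\item The ring $k$ is regular.
\item Every flat gerbe over $k$ has enough perfect complexes, and is therefore the stack of fiber functors of a unique Tannakian $\Theta$-category.
\item Every flat affine group stack over $k$ is of the form $\aut(\omega)$ for a neutralized Tannakian $\Theta$-category $(T^\Theta,\omega)$.
\end{enumerate}
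\end{thm}

Corollary \ref{c-NT} shows that (2) implies (3). We prove that (1) implies (2) in \S\ref{s-reg}, and that (3) implies (1) in \S\ref{s-sing}.

\subsection{Regular rings}\label{s-reg}

Let $k$ be regular, and let $X$ and $p\colon\Spec R\to X$ be as above. The ring $R$ need not be noetherian. For $V$ in the heart $\mathcal H$ of $\QCoh(X)$, write $\ul V$ for the $R$-module $p^*V$. We call $V$ \emph{finite} if $\ul V$ is finitely generated. We call a subobject $W\subset V$ \emph{small} if $\ul W$ lies in a finitely generated submodule of $\ul V$. In the neutral case $R=k$, small subobjects are finite and perfect, and only Steps 1 and 5 below are needed.

\medskip\noindent\emph{Step 1. Every $V\in\mathcal H$ is the filtered union of its small subobjects.}

We adapt the argument of \cite[\S1.5]{Se}. The right adjoint $r=H^0p_*$ of $V\mapsto\ul V$ is left exact, and it preserves filtered colimits by (F2). For a finitely generated submodule $N\subset\ul V$, put $V_N=V\times_{r\ul V}rN$. The $V_N$ are subobjects with filtered union $V$, and $\ul{V_N}\subset N$ by adjunction.

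\medskip\noindent\emph{Step 2. Let $V$ be killed by a prime $\mathfrak p\subset k$ with residue field $\kappa$, and let $W\subset V$ be small. Then the localization $\ul W_\kappa$ is a finitely generated projective $R_\kappa$-module.}

Choose a map from $R_\kappa=R\otimes_k\kappa$ to a field $L$. The two resulting points of $X$ over $R_\kappa\otimes_\kappa L$ become equivalent over a faithfully flat extension $R'$. This ring is faithfully flat over both $R_\kappa$ and $L$. For every $V'\in\mathcal H$ on which $k$ acts through $\kappa$, we obtain a natural isomorphism
$$R'\otimes_{R_\kappa}\ul{V'}\cong R'\otimes_L(L\otimes_{R_\kappa}\ul{V'}).$$
Applied to $W_\kappa\subset V_\kappa$, it shows that $L\otimes\ul W_\kappa\to L\otimes\ul V_\kappa$ is injective. The image is finite dimensional because $W$ is small. Hence $R'\otimes\ul W_\kappa$ is free of finite rank, and we conclude by descent.

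\medskip\noindent\emph{Step 3. Finite objects are perfect.}

We use noetherian induction on an ideal $J\subset k$ killing the finite object $V$. If $J$ is proper and not prime, choose $a,b\notin J$ with $ab\in J$. Then $aV$ and $V/aV$ are finite and killed by larger ideals, so $V$ is perfect.

Let $J=\mathfrak p$ be prime. The ring $\bar R=R/\mathfrak pR$ is torsion-free over $k/\mathfrak p$. It is perfect over $R$, because $k$ is regular and $R$ is flat. By Step 2, $\ul V_\kappa$ is a summand of some $R_\kappa^m$. Clearing denominators, we find $f\in k\setminus\mathfrak p$ such that multiplication by $f$ on $\ul V$ factors through $\bar R^m$. It follows that $f$ and $f^2$ have the same kernel on $V$, so $\ker f$ embeds in $V/fV$. Both $V/fV$ and the cokernel of this embedding are perfect by induction. Hence $\ker f$ is perfect, and so is the cone of $f\colon\ul V\to\ul V$. In the Verdier quotient $\QCoh(R)/\Parf(R)$, the endomorphism $f$ of $\ul V$ is thus both invertible and zero. So $\ul V$ is perfect.

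\medskip\noindent\emph{Step 4. Every $V\in\mathcal H$ is the filtered union of its finite subobjects.}

We again use noetherian induction on an ideal $J$ killing $V$. Given $v\in\ul V$, we look for a finite subobject containing it.

Suppose that $J$ is not prime. As in Step 3, there is an exact sequence $0\to V'\to V\to V''\to0$ such that the claim holds for $V'$ and $V''$. Shrinking $V$, we may assume that $V''$ is finite, so that $\ul{V''}$ is finitely presented by Step 3. By Step 1, there are a subobject $W\subset V$ mapping onto $V''$ and a finitely generated module $N$ with $v\in\ul W\subset N\subset\ul V$. The module $N\cap\ul{V'}$ is finitely generated, so it lies in $\ul{W'}$ for some finite $W'\subset V'$. Then $\ul W+\ul{W'}=N+\ul{W'}$, so $W+W'$ is finite.

Suppose that $J=\mathfrak p$ is prime. Choose a small subobject $W_0$ containing $v$, and replace $V$ by the preimage of $(W_0)_\kappa\subset V_\kappa$. By Step 2, $\ul V_\kappa$ is now finitely generated over $R_\kappa$. By Step 1, there are a subobject $W\subset V$ with $W_\kappa=V_\kappa$ and a finitely generated module $N$ with $v\in\ul W\subset N\subset\ul V$. The quotient $V/W$ is a filtered union of objects killed by larger ideals. By induction, it has a finite subobject $W_1/W$ containing the image of $N$. Both $N$ and $\ul{W_1}/N$ are finitely generated, so $W_1$ is finite.

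\medskip\noindent\emph{Step 5. The gerbe $X$ has enough perfect complexes.}

The objects $y$ at which $\iota\iota_*y\to y$ is an equivalence form a stable subcategory containing $\Parf(X)$. By (F3), it is closed under filtered colimits that are uniformly bounded below. It contains $\mathcal H$ by Steps 3 and 4, and hence all bounded objects. Finally, any $y\in\QCoh(X)^+$ is the colimit of the $\tau^{\leq n}y$. \qed

\subsection{Singular rings}\label{s-sing}

Let $\Lambda$ be the group of locally constant functions $\{0,1,2\}^{\mathbb N}\to\ZZ$, ordered pointwise. For a finite word $w$ in the letters $0,1,2$, let $\lambda_w$ be the indicator function of the sequences beginning with $w$. Thus
$$\lambda_\emptyset=1,\qquad\lambda_w=\lambda_{w0}+\lambda_{w1}+\lambda_{w2}.$$
Let $\TT$ be the diagonalizable group with character group $\Lambda$. In this subsection, algebras are $\Lambda$-graded $\LSym$-algebras, that is, $\LSym$-algebras on $B\TT$. Their limits are computed weight by weight. Let $V$ be the free abelian group on generators $x_w$ of weight $\lambda_w$.

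A \emph{cogroup} over $A$ is a cosimplicial $A$-algebra $Z^\bullet$, with $Z^0=A$, which is a group object in the opposite $\s$-category. The two cofaces define a natural map
$$\mu_Z\colon A\otimes_{\Tot Z}A\to Z^1,$$
which we regard as $A$-linear through the left factor.

Put $\ZZ[\epsilon]=\ZZ\oplus\ZZ[1]\simeq\LSym(\ZZ[1])$. Homotopy classes of maps $\ZZ[\epsilon]\to A$ correspond to elements of $H^{-1}(A)$ of weight $0$. We first construct a deformation of $\prod_w\mathbb G_a$ over $\ZZ[\epsilon]$.

\begin{lem}\label{l-Q}
There is a cogroup $Q^\bullet$ over $\ZZ[\epsilon]$, with $Q^1\simeq\ZZ[\epsilon]\otimes\Sym(V)$, which has the following property. For every field $\kappa$, with $Q_\kappa=\kappa\otimes Q$, the composite
$$\kappa[\epsilon]\otimes_{\Tot Q_\kappa}\kappa[\epsilon]\xrightarrow{\ \mu\ }Q^1_\kappa\to\kappa\otimes\Sym(V)$$
is null in weight $1$ as a map of $\kappa[\epsilon]$-modules.
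\end{lem}

\begin{proof}
Write $A[\eta]=A\oplus A[2]$ for the trivial square-zero extension, so that $\ZZ[\epsilon]\simeq\ZZ\times_{\ZZ[\eta]}\ZZ$. Let $\Omega=\LSym(V[-1])$, with generators $e_w$ of degree $1$. The formula
$$\phi(e_w)=e_w+\eta\,e_{w0}e_{w1}e_{w2}$$
respects degrees and weights. It defines an automorphism of the augmented $\ZZ[\eta]$-algebra $\Omega[\eta]$, which reduces to the identity of $\Omega$.

Let $P^\bullet$ be the \v Cech conerve of the augmentation $\Omega\to\ZZ$. It is a cogroup with $P^n=\Sym(V)^{\otimes n}$, and $\phi$ acts on $P^\bullet[\eta]$. Define
$$Q^\bullet=P^\bullet\times_{P^\bullet[\eta]}P^\bullet,$$
where the first map is the inclusion and the second is the inclusion followed by $\phi$. Connective $\ZZ[\epsilon]$-modules are equivalent to pairs of connective $\ZZ$-modules identified over $\ZZ[\eta]$ \cite[Thm.~16.2.0.2]{SAG}. So the first projection gives $\ZZ\otimes_{\ZZ[\epsilon]}Q^\bullet\simeq P^\bullet$. This base change is conservative on connective modules. Hence $Q^\bullet$ is a cogroup, and $Q^1$ is free on lifts of the $x_w$.

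We now extend scalars to $\kappa$ and drop it from the notation. The cosimplicial algebra $P^\bullet$ is the one which computes $\LSym(V[-1])$, so $\Tot P\simeq\Omega$ and
$$\Tot Q\simeq\Omega\times_{\Omega[\eta]}\Omega.$$
On $H^*(\Omega)$ we have $\phi=1+\eta\partial$, where $\partial$ is a derivation with $\partial e_w=e_{w0}e_{w1}e_{w2}$.

Let $0<\lambda\leq1$. In weight $\lambda$ no generator occurs twice, so $H^*(\Omega)_\lambda$ is the weight $\lambda$ part of the exterior algebra on the $e_w$. The derivation $\partial$ is injective there. Indeed, given $z\neq0$, choose a longest word $w$ such that $e_w$ occurs in $z$, and write $z=e_wz'+z''$ with $z'$ and $z''$ free of $e_w$. The terms of $\partial z$ containing $e_{w0}$ add up to $e_{w0}e_{w1}e_{w2}z'\neq0$. The Mayer--Vietoris sequence now identifies $H^*(\Tot Q)_\lambda$ with $\mathrm{coker}(\partial)_\lambda[1]$.

Choose a graded complex $N$, concentrated in the weights $0<\lambda\leq1$, and a map $N\to\Omega$ which identifies $H^*(N)$ with $\mathrm{coker}(\partial)$ in these weights. It induces a map of trivial square-zero extensions $\kappa\oplus(\kappa\oplus N)[2]\to\Omega[\eta]$, and hence a map of algebras
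$$\Omega':=\kappa\times_{\kappa\oplus(\kappa\oplus N)[2]}\kappa\longrightarrow\Omega\times_{\Omega[\eta]}\Omega\simeq\Tot Q.$$
This is an equivalence in all weights $\leq1$. Since only weights $\geq0$ occur, the bar construction shows that
$$\kappa[\epsilon]\otimes_{\Omega'}\kappa[\epsilon]\to\kappa[\epsilon]\otimes_{\Tot Q}\kappa[\epsilon]$$
is an equivalence in weight $1$. By naturality of the first projections, the algebra map from its source to $P^1\simeq\kappa\otimes_\Omega\kappa$ factors through $\kappa\otimes_\kappa\kappa$. This last algebra vanishes in weight $1$.
\end{proof}

Non-regularity is used through the following lemma.

\begin{lem}\label{l-K}
Let $k$ be a noetherian ring which is not regular. There exist a connective $\LSym$-algebra $K$ over $k$, perfect as a $k$-module, a class $\delta\in H^{-1}(K)$, and a field $\kappa$, such that:
\begin{enumerate}
\item $\delta\otimes1=1\otimes\delta$ in $H^{-1}(K\otimes_kK)$;
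\item there is a map of $\LSym$-algebras $K\to\kappa[\epsilon]$ sending $\delta$ to $\epsilon$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose a maximal ideal $\mathfrak m$ such that $k_{\mathfrak m}$ is not regular. Let $\kappa=k/\mathfrak m$, and let $t_1,\dots,t_d$ be minimal generators of $\mathfrak mk_{\mathfrak m}$. By Cohen's theorem, the completion $\hat k$ is a quotient of a regular local ring $k'$ of dimension $d$. Put $K=\kappa\otimes_{k'}\hat k$. As a complex of $k$-modules, $K$ is equivalent to the Koszul complex of $k_{\mathfrak m}$, with generators $u_i$ satisfying $du_i=t_i$. It has finite Tor-dimension and cohomology of finite length, so it is perfect.

The sequence $(t_i)$ is not regular, so there is a non-zero class $\delta=[\sum a_iu_i]$ in $H^{-1}(K)$. By minimality, the $a_i$ lie in $\mathfrak mk_{\mathfrak m}$. Each $u_i\otimes1-1\otimes u_i$ is a cycle, and $\mathfrak m$ kills the cohomology of $K\otimes_kK$. Hence
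$$\delta\otimes1-1\otimes\delta=\sum_ia_i\,[u_i\otimes1-1\otimes u_i]=0.$$
Finally, $\tau^{\geq-1}K$ is a square-zero extension of $\kappa$ by $H^{-1}(K)[1]$. It is trivial because $K$ is a $\kappa$-algebra. Any linear form on $H^{-1}(K)$ with value $1$ on $\delta$ gives (2).
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{t-reg}]
Suppose that $k$ is not regular. We construct a flat affine group stack whose classifying stack does not have enough perfect complexes. By Corollary \ref{c-NT}, this contradicts (3).

View $K$ as a $\ZZ[\epsilon]$-algebra through $\delta$. Since $K$ is perfect, the functor $K\otimes_k-$ from $k$-algebras to $K$-algebras preserves limits. It therefore has a left adjoint $\mathrm{Res}$, the Weil restriction. We obtain a cogroup over $k$
$$C^\bullet=\mathrm{Res}(K\otimes_{\ZZ[\epsilon]}Q^\bullet),\qquad C^1\simeq\LSym_k(K^\vee\otimes V).$$
The algebra $C^1$ is positive, because $K^\vee$ is. Its weights are $\geq0$, and its weight $0$ part is $k$. Put $G=\Spec C^1$, and let $F=B(G\rtimes\TT)$ be the colimit of the stacks $[\Spec C^n/\TT]$. The group stack $G\rtimes\TT$ is flat affine.

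\medskip\noindent\emph{If $F$ has enough perfect complexes, then $\mu_C$ is an equivalence.}

By Lemma \ref{l-aff} and descent along $\Spec k\to B\TT$, bounded below graded $C^n$-modules embed fully faithfully in $\QCoh([\Spec C^n/\TT])$. For $n=0$ they give all of $\QCoh(B\TT)^+$. So the objects of $\QCoh(F)^+$ are the cartesian cosimplicial graded $C^\bullet$-modules $y^\bullet$ with $y^0$ bounded below. If $\OO(\lambda)$ is the line bundle of weight $\lambda$, then $\Hom(\OO(\lambda),y)\simeq(\Tot y)_\lambda$.

Let $y\neq0$ be perfect. Then $y^0$ has finitely many weights; let $\lambda$ be a minimal one. The cosimplicial object $y^\bullet_\lambda$ is constant, so there is a map $y^0_\lambda\otimes\OO(\lambda)\to y$ whose cone has fewer weights in cosimplicial degree $0$. By induction, the $\OO(\lambda)$ generate $\Parf(F)$ as a thick subcategory.

It follows that $\IParf(F)$ is the $\s$-category of graded $\Tot C$-modules, with $\iota(N)=C^\bullet\otimes_{\Tot C}N$ and $\iota_*=\mathrm{Tot}$. Take $y^\bullet=C^{\bullet+1}$, which is split with totalization $k$. In cosimplicial degree $0$, the counit at $y$ is $\mu_C$. This proves the assertion.

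\medskip\noindent\emph{The map $\mu_C$ is not an equivalence.}

View $\kappa[\epsilon]$ as a $k$-algebra through Lemma \ref{l-K}(2). By Lemma \ref{l-K}(1), the two maps $\ZZ[\epsilon]\to K\otimes_k\kappa[\epsilon]$ given by $\delta\otimes1$ and $1\otimes\epsilon$ are homotopic. A homotopy yields a map of cosimplicial $K$-algebras
$$K\otimes_{\ZZ[\epsilon]}Q^\bullet\to(K\otimes_k\kappa[\epsilon])\otimes_{\ZZ[\epsilon]}Q^\bullet\simeq K\otimes_kQ^\bullet_\kappa$$
sending $x_w$ to $x_w$. By adjunction we get a map $C^\bullet\to Q_\kappa^\bullet$.

Suppose that $\mu_C$ is an equivalence. By naturality of $\mu$ and Lemma \ref{l-Q}, the map $C^1\to Q^1_\kappa\to\kappa\otimes\Sym(V)$ is then null in weight $1$ as a map of $k$-modules. But its component $K^\vee x_\emptyset\to\kappa\,x_\emptyset$ has weight $1$, and it corresponds to the unit of the non-zero ring $H^0(K\otimes_k\kappa)$. This is a contradiction.
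\end{proof}

\subsection{Consequences}

Over a field every coconnective algebra is positive. The pointed flat gerbes are then the pointed affine $\s$-gerbes of \cite{To06}, which include all schematic homotopy types. In this case the duality takes the same form as the classical one.

\begin{cor}\label{c-field}
Let $k$ be a field. Then $\Fib$ is an anti-equivalence from the following $\Theta$-categories onto all flat gerbes over $k$: the rigid $k$-linear $\Theta$-categories $T^\Theta$, with a $t$-structure on $T^c$, such that
\begin{enumerate}
\item $H^0\Hom(\one,\one)=k$;
\item for some field extension $L$, there is a $k$-linear $\Theta$-functor $T^\Theta\to\QL(L)$ which is $t$-exact and conservative on $T^c$.
\end{enumerate}
\end{cor}

\begin{proof}
For a flat gerbe $X$ we have $H^0(X,\OO)=k$, and the ring $R$ may be replaced by a residue field. So $\IPL(X)$ satisfies (1) and (2), by Theorems \ref{t-main} and \ref{t-reg} and Lemma \ref{l-small}.

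Conversely, a $\Theta$-category satisfying (1) and (2) is Tannakian by Lemma \ref{l-small}. We must show that $X=\Fib(T^\Theta)$ is a flat gerbe. The heart of $T^c$ is a rigid abelian tensor category with $\mathrm{End}(\one)=k$ and a fiber functor over $L$. By \cite[Thm.~1.12]{De}, $T^\heartsuit$ is the category of quasi-coherent sheaves on a classical affine gerbe $\mathcal G$ over $k$.

Let $W$ be the cofiber of $L\otimes_k\one\to B=\omega_*(\one)$. Its cohomology objects are $L$-modules in $T^\heartsuit$, that is, quasi-coherent sheaves on $\mathcal G_L$. These sheaves are all flat. The unit of $\mathcal G_L$ is simple, so $H^{-1}(W)=0$. Thus the cofiber $\omega(W)$ of $L\otimes_kL\to C$ is coconnective with flat cohomology, and so it is positive over $L\otimes_kL$. By Lemma \ref{l-cover}, $\Spec C\to\Spec L\times\Spec L$ is an epimorphism, so $\pi_0(X)\simeq*$. Hence $X\times\Spec L$ is the classifying stack of the flat affine group stack $\Spec(C\otimes_{L\otimes_kL}L)$.
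\end{proof}

We finally return to the exact definitions of Nuiten and To\"en. A \emph{pointed Tannakian gerbe} \cite[Def.~2.8]{NT} is a pointed stack $F=BG$, with $G$ flat affine, such that $F$ is pointed $Q$-local and $\IPL(F)$ satisfies (T1), (T2) and (T3).

\begin{cor}\label{c-exact}
Consider the fully faithful functor $\Fib_*^{\LSym}$ from neutralized Tannakian $\Theta$-categories to pointed Tannakian gerbes, both in the sense of \cite{NT}.
\begin{enumerate}
\item If $k$ is regular noetherian, it is an anti-equivalence.
\item If $k$ is a valuation ring whose maximal ideal satisfies $\mathfrak m=\mathfrak m^2\neq0$, it is not essentially surjective.
\end{enumerate}
\end{cor}

\begin{proof}
Part (1) follows from Corollary \ref{c-NT} and Theorem \ref{t-reg}. For (2), we use a flat idempotent ideal as in Keller's counterexample to the smashing conjecture \cite{Ke}. Since $\mathfrak m\otimes\mathfrak m\cong\mathfrak m$, the ring
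$$C=k\oplus\mathfrak mx\subset k[x]/(x^2-1)=\OO(\mu_2)$$
is a flat Hopf subalgebra. Let $G=\Spec C$. As a coalgebra, $C$ is the direct sum of $k$ and $\mathfrak m$. So the objects of $\QCoh(BG)$ are the pairs of complexes $(N_0,N_1)$ with $N_1\otimes k/\mathfrak m=0$. A perfect complex $N_1$ with this property is zero. Hence $\IPL(BG)\simeq\QL(k)$, which satisfies (T1), (T2) and (T3).

The base point $p$ of $BG$ is an affine morphism. By \cite[Prop.~1.13]{NT}, $\QL(k)$ is therefore the $\Theta$-category of $p_*\OO$-modules in $\QL(BG)$. Then \eqref{e-mod} gives $\aut(p^*)\simeq\Spec p^*p_*\OO=G$, so $BG\simeq\Fib_*^{\LSym}(\QL(BG))$. Every stack of this form is pointed $Q$-local, by the last part of the proof of \cite[Thm.~2.9]{NT}. So $BG$ is a pointed Tannakian gerbe. The map $\alpha_{BG}\colon BG\to*$ is not an equivalence, so $BG$ is not in the essential image by Theorem \ref{t-main}.
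\end{proof}

\begin{rmk}\label{r-final}
Theorem \ref{t-main} holds over any ring, but Theorem \ref{t-reg} only classifies the noetherian rings over which all flat gerbes occur. We also do not claim that the gerbe of \S\ref{s-sing} is a pointed Tannakian gerbe in the sense of \cite{NT}, and we do not know whether the phenomenon of Corollary \ref{c-exact}(2) occurs over a noetherian ring. Finally, we have not made a formal comparison between Definition \ref{d-tan} and the Tannakian algebraic $\Theta$-categories of \cite{NTV}.
\end{rmk}

\appendix

\section{Descent along positive algebras}

We prove here the facts on affine stacks used above. The method of killing higher cohomology by attaching cells is known. See \cite[\S4]{DAG8} in characteristic zero, and the theory of coconnective faithful flatness of Mathew and Mondal \cite{MM}. The case $N=C$ of Lemma \ref{l-aff} goes back to \cite[Cor.~2.2.3]{To06}.

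For an $\LSym$-algebra $C$, let $\mathcal W_C$ be the smallest class of $C$-modules which contains $0$ and the $C[-n]$ for $n\geq0$, and is stable under extensions and filtered colimits. Tensoring over $C$ with an object of $\mathcal W_C$ preserves the modules whose underlying complex is coconnective. We call $C\to C'$ a \emph{cover} if its cofiber lies in $\mathcal W_C$. Covers are stable under base change and transfinite composition.

\begin{lem}\label{l-cover}
\begin{enumerate}
\item Every coconnective $\LSym$-algebra $C$ has a cover $C\to A$ with $A$ discrete.
\item If $R$ is a ring and $R\to C$ has positive cofiber, then $\Spec C\to\Spec R$ is an epimorphism. In particular, every cover induces an epimorphism of stacks.
\end{enumerate}
\end{lem}

\begin{proof}
For $n\geq1$, the augmentation $\LSym(\ZZ[-n])\to\ZZ$ is a cover. To see this, embed $\ZZ[-n]$ in its cone and apply $\Sym$ to the corresponding cosimplicial modules. This filters $\ZZ$ with graded pieces $\LSym(\ZZ[-n])\otimes\LSym^i(\ZZ[1-n])$, for $i\geq0$. Each $\LSym^i(\ZZ[1-n])$ is a bounded complex of finite free modules in degrees $\geq0$, which proves the assertion. By base change, any class in $H^n(C)$ with $n\geq1$ is killed by a cover. The small object argument gives a cover $C\to A$ with $A$ connective. It is also coconnective, which proves (1).

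In case (2), $C$ is positive over $R$, and hence so are the objects of $\mathcal W_C$. The cofiber of $R\to A$ is then both positive and connective, so it is a flat module. Thus $A$ is faithfully flat over $R$, and $\Spec C$ has an $A$-point. The last assertion follows by base change.
\end{proof}

\begin{lem}\label{l-aff}
Let $C$ be a coconnective $\LSym$-algebra, $N$ a coconnective $C$-module, and $\widetilde N$ the associated quasi-coherent complex on $\Spec C$. Then $\widetilde N\in\QCoh(\Spec C)^{\geq0}$ and $N\simeq\Gamma(\Spec C,\widetilde N)$. Consequently $\Hom_C(N',N)\simeq\Hom(\widetilde{N'},\widetilde N)$ for every $C$-module $N'$.
\end{lem}

\begin{proof}
Using Lemma \ref{l-cover}, construct inductively a cosimplicial $C$-algebra $A^\bullet$ with discrete terms whose latching maps are covers. This is possible because each latching object is obtained from $C$ by finitely many base changes of earlier latching maps, and so is coconnective. Each $C\to A^n$ is a cover, and $\Spec A^\bullet\to\Spec C$ is a hypercover. By fpqc hyperdescent \cite[Thm.~D.6.3.5]{SAG}, we have $\QCoh(\Spec C)\simeq\lim\QCoh(A^\bullet)$. All the $A^n\otimes_CN$ are coconnective, which proves the first assertion.

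Let $Z(C,N)$ be the fiber of $N\to\Gamma(\Spec C,\widetilde N)$. We have just seen that it is coconnective. Choose a cover $C\to A$ with $A$ discrete, and let $B^\bullet$ be its \v Cech conerve. The fiber of $N\to\mathrm{Tot}_n(B^\bullet\otimes_CN)$ is $(A/C)^{\otimes_C(n+1)}\otimes_CN[-n-1]$, which lies in degrees $>n$. So $N\simeq\Tot(B^\bullet\otimes_CN)$, and by descent
$$Z(C,N)\simeq\Tot Z(B^\bullet,B^\bullet\otimes_CN).$$
The term of cosimplicial degree $0$ vanishes, because $A$ is discrete. Therefore, if all the complexes $Z(C,N)$ lie in degrees $\geq m$, they all lie in degrees $\geq m+1$. It follows that they are zero.
\end{proof}

\begin{prop}\label{p-app}
A flat atlas $p\colon\Spec R\to X$ satisfies (F1), (F2) and (F3).
\end{prop}

\begin{proof}
Let $X_\bullet$ be the \v Cech nerve of $p$, so that $\QCoh(X)\simeq\lim\QCoh(X_\bullet)$ and $p^*$ is conservative. By Lemma \ref{l-aff}, $X_n=\Spec C^n$, where $C^n=\Gamma(X_n,\OO)$ is an $n$-fold tensor power of $C$ over $R$. By symmetry, $C^n$ is positive over $R$ through each of the $n+1$ projections. Pull-back along each projection is therefore $t$-exact, again by Lemma \ref{l-aff}.

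Let $y\in\QCoh(X)$. The truncations $\tau^{\leq0}(y|_{X_n})$ are all pulled back from $\tau^{\leq0}p^*y$, so they define a connective object $y'\in\QCoh(X)$. The cofiber of $y'\to y$ lies in $\QCoh(X)^{\geq1}$, because this holds on each $X_n$. This proves (F1).

For (F2), let $N_{n+1}$ be the pull-back of $N$ to $X_{n+1}$ along the last projection. The complexes $\Gamma(X_{n+1},N_{n+1})\simeq C^{n+1}\otimes_RN$ form a cartesian $C^\bullet$-module, and hence an object $y\in\QCoh(X)$. For any $z\in\QCoh(X)$, the restriction $z|_{X_n}$ is associated with a $C^n$-module. So Lemma \ref{l-aff} gives
$$\Hom(z|_{X_n},y|_{X_n})\simeq\Hom(z|_{X_{n+1}},N_{n+1}).$$
The simplicial stack $X_{\bullet+1}$ has colimit $\Spec R$. Passing to the limit, we find $\Hom(z,y)\simeq\Hom(p^*z,N)$. Thus $y\simeq p_*N$, which proves (F2).

Finally, for $c$ perfect and $y$ coconnective, $\Hom(c,y)$ is the totalization of the complexes $C^n\otimes_Rp^*(c^\vee\otimes y)$. These are bounded below uniformly in $n$ and $y$. Such totalizations commute with filtered colimits, which proves (F3).
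\end{proof}

\end{document}
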